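\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Lemma}{{\bfseries Lemma}}
\newtheorem{Theo}[Lemma]{{\bfseries Theorem}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hall}{Hall}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

MSC2020 20D20, 20D05, 20D06

\begin{center}
{\bfseries A short proof of the pronormality of Hall subgroups\\ in finite simple groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

We give a short proof of the theorem of Vdovin and Revin on the pronormality of
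Hall subgroups in finite simple groups. The classification of Hall subgroups of
even order is replaced by an elementary lemma on reduction modulo~$2$.

\section*{Introduction}

Let $H$ be a subgroup of a group $G$. Following P.~Hall, one calls $H$ {\it
pronormal} if each of its conjugates $H^g$ has the form $H^x$ with
$x\in\langle H,H^g\rangle$. Normal and maximal subgroups have this property. By
the conjugacy theorems of Sylow and Hall, so do Sylow subgroups of finite groups
and Hall subgroups of finite solvable groups. Hall's theorem fails in simple
groups. Nevertheless E.\,P.~Vdovin and D.\,O.~Revin \cite{VR} proved the
following result, which settled Problem 17.45(a) of the ``Kourovka notebook''.

\begin{Theo}\label{main}
In a finite simple group every Hall subgroup is pronormal.
\end{Theo}

For Hall subgroups of odd order this follows at once from a theorem of
F.~Gross \cite{Gross}, so the problem is the case of even order. There the proof
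in \cite{VR} uses A.\,S.~Kondrat'ev's description of normalizers of Sylow
$2$-subgroups \cite{Kond} to get a list of groups, and then goes through the
Hall subgroups of each group in the list. It thus depends on the classification
of Hall subgroups of even order, both for $3\nmid|H|$ and for $3\mid|H|$. That
classification took a series of papers ending with \cite{RV06,RV10}, and it
rests in turn on the classification of maximal subgroups of odd index due to
Liebeck and Saxl, Kantor, and Maslova.

Later Kondrat'ev, Maslova, and Revin \cite{KMR15} showed that in many simple
groups all subgroups of odd index are pronormal. This covers the easier cases of
Theorem~\ref{main}. It cannot cover all of them, since some groups
$\PSp_{2m}(q)$, $E_6(q)$, and ${}^2E_6(q)$ have nonpronormal subgroups of odd
index \cite{KMRsurvey,KMRE6}.

We keep the two opening reductions of \cite{VR}, by the theorems of Gross and
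Kondrat'ev, and replace the rest. We use neither of the two classifications
mentioned above, and we do not need to know whether $3$ divides $|H|$. The main
cases are the linear, unitary, and symplectic groups and the groups of type
$E_6$, in odd characteristic $p\nmid|H|$. Here a representation of $H$ can be
lifted to characteristic $0$ and then reduced modulo~$2$. A Sylow $2$-subgroup
has elements with very few eigenvalues, and this forces certain involutions into
$O_2(H)$. Outside the symplectic groups it follows immediately that the
conjugating element $g$ may be taken in an abelian subgroup normalized by $H$.
The symplectic groups need one more step, in dimensions $2$ and~$4$.

\section{Notation and preliminary results}

All groups other than linear algebraic groups are finite. Group structures are
written as in \cite{Atlas}. Standard facts on groups of Lie type can be found
in \cite{GLS}; the Tits group is counted as sporadic. For a group of Lie type,
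$q$ is a power of the defining characteristic $p$. The sign $\eta=\pm$ is
identified with $\pm1$. The value $\eta=+$ refers to the linear groups and
$E_6(q)$, and $\eta=-$ to the unitary groups and ${}^2E_6(q)$. Eigenvalues and
eigenspaces are taken over an algebraic closure.

Let $\pi$ be a set of primes. We write $\Hall_\pi(G)$ for the set of $\pi$-Hall
subgroups of $G$, that is, $\pi$-subgroups whose index has no prime divisor in
$\pi$. A group is {\it $\pi$-separable} if each composition factor is a
$\pi$-group or a $\pi'$-group. The largest normal $r$-subgroup of $G$ is
$O_r(G)$. We write $H\sim K$ if $H$ and $K$ are conjugate in
$\langle H,K\rangle$.

The first three lemmas are quoted results. Lemmas~\ref{gross} and~\ref{kond}
depend on the classification of finite simple groups.

\begin{Lemma}\label{hall} {\rm (Hall, Chunikhin; see \cite[Lemma~1 and
Corollary~D5.2]{Hall})}
Let $H\in\Hall_\pi(G)$. If $A\trianglelefteq G$, then $H\cap A\in\Hall_\pi(A)$
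and $HA/A\in\Hall_\pi(G/A)$. If $G$ is $\pi$-separable, then every $\pi$-Hall
subgroup of $G$ is conjugate to~$H$.
\end{Lemma}

\begin{Lemma}\label{gross} {\rm \cite[Theorem~A]{Gross}}
If $2\notin\pi$, then any two $\pi$-Hall subgroups of a finite group are
conjugate.
\end{Lemma}

\begin{Lemma}\label{kond} {\rm \cite[Corollary of Theorems 1--3]{Kond}}
Suppose that a Sylow $2$-subgroup $S$ of a nonabelian simple group $G$ is not
self-normalizing. Then $G$ is one of the following:

$(1)$~a group of Lie type in characteristic $2$;

$(2)$~$J_1$, $J_2$, $J_3$, $Suz$, or $HN$;

$(3)$~${}^2G_2(q)$, and $N_G(S)\simeq 2^3:7:3$;

$(4)$~$\PSL_n^\eta(q)$ with $n\geq3$ and $q$ odd, and $S$ is a direct factor of
$N_G(S)$;

$(5)$~$E_6^\eta(q)$ with $q$ odd, and $|N_G(S):S|$ is the odd part of
$(q-\eta)/(3,q-\eta)$;

$(6)$~$\PSp_{2m}(q)$ with $m\geq1$ and $q\equiv\pm3\pmod 8$, and
$|N_G(S):S|=3^t$, where $t$ is the number of ones in the binary expansion
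of~$m$.
\end{Lemma}

The groups $\PSL_2(q)$ appear in (6) with $m=1$. Statement (1) of the next lemma
is the reduction used in \cite[Lemma~5]{VR}.

\begin{Lemma}\label{red}
Let $H\in\Hall_\pi(G)$.

$(1)$~If $H$ contains a Sylow subgroup $R$ of $G$ and $H\sim H^g$ for all
$g\in N_G(R)$, then $H$ is pronormal in $G$.

$(2)$~If $g$ lies in a $\pi$-separable subgroup normalized by $H$, then
$H\sim H^g$.

$(3)$~If $g$ centralizes a Sylow $2$-subgroup of $H$ and $g\in Z(C_G(A))$ for
some $A\leq O_2(H)$, then $H\sim H^g$.
\end{Lemma}

\begin{proof}
(1)~Let $g\in G$ and $J=\langle H,H^g\rangle$. By Sylow's theorem $R^{gx}=R$ for
some $x\in J$. Then $H$ and $H^{gx}$ are conjugate in
$\langle H,H^{gx}\rangle\leq J$, so $H\sim H^g$.

(2)~If $A$ is such a subgroup, then $HA$ is $\pi$-separable. So is its subgroup
$\langle H,H^g\rangle$, and Lemma~\ref{hall} applies.

(3)~Put $C=C_G(O_2(H))$. Then $g\in C\leq C_G(A)$, so $g\in Z(C)$. The subgroup
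$Z(C)$ is abelian and normalized by $H$, and (2) applies.
\end{proof}

The following consequence of the Bruhat decomposition is well known. For $p=2$
it appears in \cite[Lemma~11]{KMR15}.

\begin{Lemma}\label{defchar}
Let $G$ be a simple group of Lie type in characteristic $p$. Every subgroup $H$
containing a Sylow $p$-subgroup $U$ of $G$ is pronormal in $G$.
\end{Lemma}

\begin{proof}
We have $N_G(U)=UT$ and $G=UNU$, where the Cartan subgroup $T$ is abelian and
normal in the monomial subgroup $N$. Hence $H=U(H\cap N)U$, and the normal
closure of $U$ in $H$ is $K=\langle U^n\mid n\in H\cap N\rangle$. Each $U^n$ is
normalized by $T^n=T$, so $P=N_G(K)$ contains $H$ and $T$. The Frattini argument
gives $P=KN_P(U)=KT$. Thus $P/K$ is abelian and $H\trianglelefteq P$. In
particular $N_G(U)$ normalizes $H$. The proof of Lemma~\ref{red}(1), which is
valid for any subgroup containing $R$, now shows that $H$ is pronormal.
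\end{proof}

The next lemma is our main tool. Reduction of a finite linear group modulo a
prime is an old method, going back to Minkowski and Blichfeldt, and the case
$d=0$ is a known application of it (cf.~\cite{Rob}). We also need $d=1$
and $d=2$.

\begin{Lemma}\label{key}
Let $V$ be a finite-dimensional space over an algebraically closed field of
characteristic $p$, and let $X$ be a finite $p'$-subgroup of $\GL(V)$. Let
$y\in X$ have order $2k$, where $k$ is a power of $2$, and put $z=y^k$. Suppose
that a sum of at most $k$ eigenspaces of $y$ has codimension at most $d$ in $V$.
Then either $z\in O_2(X)$, or $z$ inverts an element $u\in X$ of odd order with
$$0<\rk(u-1)\leq 2d.$$
\end{Lemma}

\begin{proof}
Since $p\nmid|X|$, the Brauer character of $V$ is an ordinary character. So,
without changing the multiplicities of eigenvalues, we may assume that $X$ is a
matrix group over a number field containing the $2k$-th roots of unity. Let
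$\mathcal O$ be the localization of its ring of integers at a prime ideal
containing~$2$. As $\mathcal O$ is a principal ideal domain, we may assume that
$X\leq\GL_n(\mathcal O)$. A bar will denote reduction modulo the maximal ideal
of~$\mathcal O$.

By hypothesis $(y-\alpha_1)\cdots(y-\alpha_k)$ has rank at most $d$ for some
$2k$-th roots of unity $\alpha_i$, not necessarily distinct. The residue field
has characteristic $2$, so $\bar\alpha_i=1$ and this product reduces to
$(\bar y-1)^k=\bar z-1$. Hence $\rk(\bar z-1)\leq d$.

Suppose that $z\notin O_2(X)$. By Baer's theorem \cite[Theorem~2.13]{Isaacs}, an
involution outside $O_2(X)$ inverts some element $v\ne1$ of odd order. Put
$u=v^2=zz^v$. Then $z$ inverts $u\neq1$, and
$$\rk(\bar u-1)\leq2\rk(\bar z-1)\leq2d.$$
Finally, $e=1-|u|^{-1}\sum_{w\in\langle u\rangle}w$ is an idempotent matrix over
$\mathcal O$, since $|u|$ is odd. Reduction preserves the rank of an idempotent,
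so $\rk(u-1)=\rk e=\rk\bar e=\rk(\bar u-1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be a simple group, which we may take to be nonabelian, and let
$H\in\Hall_\pi(G)$. If $2\notin\pi$, we apply Lemma~\ref{gross} to
$\langle H,H^g\rangle$. So let $2\in\pi$ and choose $S\in\Syl_2(G)$ inside $H$.
By Lemma~\ref{red}(1) we may assume that $N_G(S)\ne S$, so that $G$ is listed in
Lemma~\ref{kond}. If $G$ is of Lie type, then by Lemma~\ref{defchar} we may also
assume that $p\notin\pi$. This removes case (1). Cases (2) and (3) are settled
directly.

\begin{Lemma}\label{spor}
If $G$ is $J_1$, $J_2$, $J_3$, $Suz$, or $HN$, then $H$ is pronormal in $G$.
\end{Lemma}

\begin{proof}
We use the lists of maximal subgroups in \cite{Atlas}. Those of odd index in
$J_1$ are $2^3:7:3$ and $2\times\Alt_5$. So for $G=J_1$ the subgroup
$\langle H,H^g\rangle$ equals $G$, or is solvable, or is isomorphic to
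$2\times\Alt_5$. In $2\times\Alt_5$ Hall subgroups of equal order are conjugate.
Hence $H\sim H^g$ in each case.

The other four groups have the following maximal subgroups $M$ of odd index.
$$
\begin{array}{|l|l|l|}\hline
G&M&|G:M|\\ \hline\hline
J_2&2^{1+4}:\Alt_5&3^2\cdot5\cdot7\\
&2^{2+4}:(3\times\Sym_3)&3\cdot5^2\cdot7\\ \hline
J_3&2^{1+4}:\Alt_5&3^4\cdot17\cdot19\\
&2^{2+4}:(3\times\Sym_3)&3^3\cdot5\cdot17\cdot19\\ \hline
Suz&2^{1+6}.\operatorname{PSU}_4(2)&3^3\cdot5\cdot7\cdot11\cdot13\\
&2^{4+6}:3.\Alt_6&3^4\cdot5\cdot7\cdot11\cdot13\\
&2^{2+8}:(\Alt_5\times\Sym_3)&3^5\cdot5\cdot7\cdot11\cdot13\\ \hline
HN&2^{1+8}.(\Alt_5\times\Alt_5).2&3^4\cdot5^4\cdot7\cdot11\cdot19\\
&2^3.2^2.2^6.(3\times\PSL_3(2))&3^4\cdot5^6\cdot11\cdot19\\ \hline
\end{array}
$$
Every odd prime divisor of $|G|$ divides $|G:M|$, except for $5$ in the third
row and $7$ in the last. So if $S<H\leq M$, then $H$ is a $\{2,5\}$-Hall or a
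$\{2,7\}$-Hall subgroup of the corresponding $M$. Its image in the simple
quotient $\Alt_5$ or $\PSL_3(2)$ has index $3$, which is impossible. Hence $H=S$
or $H=G$, and $H$ is pronormal.
\end{proof}

\begin{Lemma}\label{ree}
If $G={}^2G_2(q)$ and $3\notin\pi$, then $H$ is pronormal in $G$.
\end{Lemma}

\begin{proof}
For every prime $r>3$ the Sylow $r$-subgroups of $G$ are cyclic, and nontrivial
$r$-subgroups have solvable normalizers \cite{Ward}. The only nonabelian simple
$3'$-groups are the Suzuki groups, whose Sylow $2$-subgroups are nonabelian.
Since $S$ is abelian, $H$ is solvable.

If $O_r(H)\ne1$ for an odd prime $r$, take $R\in\Syl_r(H)$ and
$M=N_G(O_r(H))$. Otherwise $S\leq C_H(O_2(H))\leq O_2(H)$, so
$S\trianglelefteq H$, and we take $R=S$ and $M=N_G(S)$. In both cases $M$ is
solvable and contains $H$ and $N_G(R)$. Now use Lemma~\ref{red}(1),(2).
\end{proof}

In cases (4)--(6) we pass to the simply connected cover. By the
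Schur--Zassenhaus theorem $H$ is the image of a $\pi$-Hall subgroup of the
cover, and pronormality is preserved by surjective homomorphisms. Changing
notation, we work from now on under the following hypothesis $(\star)$:

(a)~$G$ is $\SL_n^\eta(q)$, the simply connected group of type $E_6^\eta(q)$, or
$\Sp_{2m}(q)$, and $G/Z(G)$ is as in case (4), (5), or (6) of Lemma~\ref{kond}
respectively;

(b)~$2\in\pi$ and $p\notin\pi$;

(c)~$H\in\Hall_\pi(G)$ and $S\in\Syl_2(H)$.

The $2$-part of an element of $N_G(S)$ lies in $S$. So by Lemma~\ref{red}(1) it
suffices to prove that $H\sim H^g$ for the elements $g\in N_G(S)$ of odd order.
Fix $\zeta\in\overline{\mathbb F}_p$ of multiplicative order $8$. Since $q$ is
odd, $\zeta^{q^2}=\zeta$.

\begin{Lemma}\label{lin}
If $(\star)$ holds and $G=\SL_n^\eta(q)$, $n\geq3$, then $H$ is pronormal
in~$G$.
\end{Lemma}

\begin{proof}
By \cite{CF}, $S$ permutes the summands of a decomposition
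$$V=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad \dim V_0\leq1,\quad
\dim V_1=\dots=\dim V_m=2,$$
of the natural module, which is orthogonal if $\eta=-$. For $i\geq1$ let $z_i$
act as $-1$ on $V_i$ and trivially on the other summands. Put
$A=\langle z_1,\dots,z_m\rangle$. Then $B=C_G(A)$ consists of the elements of
$G$ leaving every summand invariant. As $S$ normalizes $B$, we have
$S\cap B\in\Syl_2(B)$.

A cyclic torus of order $q^2-1$ in $\GL_2^\eta(q)$ contains an element with
eigenvalues $\zeta$ and $\zeta^{\eta q}$. The inverse $c=\zeta^{-1-\eta q}$ of
its determinant satisfies $c^{q-\eta}=c^4=1$. Since $n\geq3$, for each $i\geq1$
there is $y\in B$ of order $8$ with eigenvalues $\zeta,\zeta^{\eta q}$ on $V_i$
and $c,1,\dots,1$ on the sum of the other summands. Then $y^4=z_i$, and after
conjugation in $B$ we have $y\in S$. As $y$ has at most four distinct
eigenvalues, Lemma~\ref{key} with $k=4$ and $d=0$ gives $z_i\in O_2(H)$. Thus
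$A\leq O_2(H)$.

Let $g\in N_G(S)$ have odd order. By Lemma~\ref{kond}(4) we have
$[S,g]\leq Z(G)$, so $[S,g]=[S,g,g]=1$ by coprime action. In particular
$g\in B$. For each $i\geq1$, the group $S$ contains a Sylow $2$-subgroup of the
normal subgroup $\SL_2^\eta(q)$ of $B$ acting on $V_i$. This quaternion group is
absolutely irreducible on $V_i$. So $g$ is scalar on every summand, and
$g\in Z(B)$. By Lemma~\ref{red}(3), $H\sim H^g$.
\end{proof}

The same argument works for $E_6^\eta(q)$ on the $27$-dimensional module.

\begin{Lemma}\label{e6}
If $(\star)$ holds and $G$ is of type $E_6^\eta(q)$, then $H$ is pronormal
in~$G$.
\end{Lemma}

\begin{proof}
Write $G=\overline G_\sigma$, where $\overline G$ is the simply connected
algebraic group of type $E_6$ and $\sigma$ is a Frobenius map. Take a maximal
torus $T$ on which $\sigma$ acts by $x\mapsto x^{\eta q}$, and a Levi subgroup
$L\geq T$ of type $D_5$. Then $L$ is $\sigma$-stable, and the index
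$$|G:L_\sigma|=q^{16}(q^8+q^4+1)\,\frac{q^9-\eta}{q-\eta}$$
is odd. So we may choose $T$ and $L$ with $S\leq L_\sigma$.

Let $V$ be a faithful irreducible $\overline G$-module of dimension $27$. Under
$[L,L]=\operatorname{Spin}_{10}$ it is the sum $V_1\oplus V_{10}\oplus V_{16}$
of the trivial, the vector, and a half-spin module. The center of $L$ consists
of elements $\lambda(t)$, $t\in\overline{\mathbb F}_p^{\,*}$, acting on these
summands as $t^4$, $t^{-2}$, and $t$. The involution $z=\lambda(-1)$ has
centralizer $L$ in $\overline G$. Let $\mu$ be the sum of the coroots
$e_1-e_2$ and $e_1+e_2$ of $D_5$. Then $\mu(s)\in T$ is conjugate in $L$ to
$\mu(s^{-1})$. It has eigenvalues $s^2,s^{-2},1,\dots,1$ on $V_{10}$, and
$s,s^{-1}$ on $V_{16}$, eight times each. In particular $\mu(-1)=z$. So the rule
$$y(a,b)=\lambda(t)\mu(s),\qquad\text{where } a=ts,\quad b=ts^{-1},$$
defines a homomorphism $(\overline{\mathbb F}_p^{\,*})^2\to T$, and $y(a,b)$ is
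conjugate in $L$ to $y(b,a)$.

Take $a=\zeta$ and $b=\zeta^{\eta q}$. Then $y(a,b)^\sigma=y(b,a)$, so the
$L$-class of $y(a,b)$ is $\sigma$-stable. By the Lang--Steinberg theorem it
meets $L_\sigma$, and hence it contains an element $y\in S$. We have
$y^4=y(-1,-1)=z$. The list of eigenvalues of $y$ consists of $a$, $b$,
$(ab)^{-1}$, eight times each, and three more entries. So Lemma~\ref{key}
applies with $k=4$ and $d=2$.

On the other hand, $\rk(u-1)\geq6$ for every semisimple element $u\ne1$ of
$\overline G$. Indeed, we may assume that $u\in T$. If $u$ is central, it is a
scalar. Otherwise $\alpha(u)\ne1$ for some root $\alpha$. The weights of $V$
include six disjoint pairs with difference $\alpha$, and at least one weight of
each pair is nontrivial on $u$. Thus the second alternative of Lemma~\ref{key}
is impossible, and $z\in O_2(H)$.

Finally, $Z(L)_\sigma$ has order $q-\eta$ and centralizes $S$, while
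$|Z(G)|=(3,q-\eta)$. By Lemma~\ref{kond}(5), $N_G(S)=SZ(L)_\sigma$. So every
$g\in N_G(S)$ of odd order lies in $Z(L)_\sigma\leq Z(C_G(z))$, and
Lemma~\ref{red}(3) with $A=\langle z\rangle$ gives $H\sim H^g$.
\end{proof}

It remains to consider case (6), where $g$ need not centralize $S$.

\begin{Lemma}\label{sp}
If $(\star)$ holds and $G=\Sp_{2m}(q)$, then $H$ is pronormal in~$G$.
\end{Lemma}

\begin{proof}
By \cite{CF}, the natural module is an orthogonal sum $V=V_1\perp\dots\perp V_m$
of planes such that $S=Q\wr P\leq\Sp_2(q)\wr\Sym_m$. Here $P\in\Syl_2(\Sym_m)$,
and $Q$ is a quaternion group of order $8$ whose normalizer in $\Sp_2(q)$ is
$Q\langle w\rangle\simeq\SL_2(3)$, with $|w|=3$. Let $Q_i$ be the copy of $Q$
acting on $V_i$, and let $z_i$ be its involution. The group $P$ has $t$ orbits,
with $t$ as in Lemma~\ref{kond}(6). The elements of $\langle w\rangle^m$ that
are constant on these orbits form a subgroup $C\leq N_G(S)$ of order $3^t$.
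Hence $N_G(S)=SC$, and it suffices to prove that $H\sim H^g$ for $g\in C$.

{\it Step $1$: each $z_i$ lies in $O_2(H)$.}
An element $y\in Q_i$ of order $4$ has eigenvalues $\zeta^2,\zeta^{-2},1,\dots,1$,
and $y^2=z_i$. Suppose that $z_i\notin O_2(H)$. By Lemma~\ref{key} with $k=2$
and $d=1$, the involution $z_i$ inverts an element $u\in H$ of odd order with
$0<\dim[V,u]\leq2$. Since $u$ is semisimple, $[V,u]$ is a nondegenerate plane on
which $u$ acts nontrivially. This plane is $z_i$-invariant, and $z_i$ acts on it
as $\pm1$ because $\Sp_2(q)$ has a unique involution. So $z_i$ cannot invert
$u$, a contradiction.

{\it Step $2$: $H$ preserves a decomposition of $V$ with summands of dimension
$2$ or~$4$.}
Let $D$ be the set of involutions $f\in O_2(H)$ with $\rk(f-1)=2$. This set is
$H$-invariant and contains all $z_i$. As $D\subseteq S$, any other element of
$D$ interchanges two planes $V_a,V_b$ and acts trivially on the rest. Call two
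such planes {\it linked}. Distinct transpositions in the $2$-group $P$ are
disjoint, so each plane is linked to at most one other. Let $U_1,\dots,U_l$ be
the unlinked planes and the sums of the linked pairs. Put $B_j=\Sp(U_j)$ and
$D_j=D\cap B_j$.

An element interchanging $V_a$ and $V_b$ commutes with neither $z_a$ nor $z_b$.
So the sets $D_j$ are the connected components of the graph on $D$ in which
noncommuting elements are joined. Hence $H$ permutes the subspaces
$U_j=[V,D_j]$ and normalizes $B=B_1\times\dots\times B_l$. By Lemma~\ref{hall},
applied to $B_j\trianglelefteq B\trianglelefteq HB$,
$$H_j=H\cap B_j\in\Hall_\pi(B_j),\qquad S_j=S\cap B_j\in\Syl_2(B_j),$$
and $H\cap B=H_1\times\dots\times H_l$. Write $g=g_1\cdots g_l$ with
$g_j\in B_j$. Then $g_j^3=1$ and $g_j$ normalizes $S_j$.

{\it Step $3$: the group $K_j=\langle H_j,H_j^{g_j}\rangle$ is solvable or
contains $g_j$.}
Let $\dim U_j=2$ and $g_j\notin K_j$. Then $N_{K_j}(S_j)=S_j$, so
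$K_j/Z(B_j)$ has a self-normalizing abelian Sylow $2$-subgroup. By Burnside's
theorem it has a normal $2$-complement, and $K_j$ is solvable by the odd order
theorem.

Now let $U_j=V_a\perp V_b$, and let $f\in D_j$ interchange $V_a$ and $V_b$. Then
$S_j=(Q_a\times Q_b)\langle f\rangle\simeq Q\wr\Sym_2$. This group has ten
noncentral involutions: $z_a$, $z_b$, and $f^x$ for $x\in Q_a$. Since
$Q_a\leq H$, they are exactly the elements of $D_j$. Hence $M=N_{B_j}(D_j)$
contains $g_j$ as well as $H_j$. Multiplication by $z_az_b\in Z(B_j)$ divides
$D_j$ into five pairs, and we obtain a homomorphism $\rho:M\to\Sym_5$.

An element of odd order in $\ker\rho$ centralizes $D_j$. So it preserves $V_a$
and $V_b$ and commutes with the elements $ff^x=(x^{-1})^fx$, $x\in Q_a$, which
induce $Q_a$ on $V_a$ and $Q_b$ on $V_b$. It is therefore $\pm1$ on each of
these planes, and so it is trivial. Thus $\ker\rho$ is a normal $2$-subgroup of
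$M$, and $\ker\rho\leq S_j\leq K_j$. If $K_j$ is nonsolvable, then
$K_j^\rho\geq\Alt_5$ contains $g_j^\rho$, and so $g_j\in K_j$.

{\it Step $4$: $H\sim H^g$.}
By Step~3 and Lemma~\ref{hall}, $H_j^{g_jx_j}=H_j$ for some $x_j\in K_j$. Since
$H_j^{g_j}=H_j^g$, the element $x=x_1\cdots x_l$ lies in $\langle H,H^g\rangle$.
Moreover $gx\in N_B(H\cap B)$. This group is normalized by $H$, and it is
$\pi$-separable because it has a normal $\pi$-Hall subgroup. By
Lemma~\ref{red}(2), $H$ and $H^{gx}$ are conjugate in
$\langle H,H^{gx}\rangle\leq\langle H,H^g\rangle$. Hence $H\sim H^g$.
\end{proof}

Lemmas~\ref{spor}--\ref{sp} cover cases (2)--(6) of Lemma~\ref{kond}, and
Theorem~\ref{main} is proved.\qed

\section{Conclusion}

The proof shows where Hall subgroups differ from arbitrary subgroups of odd
index. Up to their last line, the proofs of Lemmas~\ref{lin} and~\ref{e6} use
only that $H$ is a $p'$-subgroup containing $S$. So for every such $H$ in these
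groups, each element of odd order in $N_G(S)$ lies in the abelian $H$-invariant
subgroup $Z(C_G(O_2(H)))$. The Hall property is needed only afterwards, for the
conjugacy theorem in $\pi$-separable groups. Likewise the decomposition in
Lemma~\ref{sp} is obtained for every $p'$-subgroup containing $S$. This agrees
with the examples of nonpronormal subgroups of odd index in
\cite{KMRsurvey,KMRE6}, which all arise from supplements to abelian normal
subgroups in a section of the group.

\end{document}
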